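\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Syn}{\mathrm{Syn}_{MU}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Slice}{\mathrm{Slice}}
\newcommand{\HFP}{\mathrm{HFP}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\infl}{\mathrm{inf}_e^G}
\newcommand{\tsl}{\tau_{\ge0}^{\mathrm{slice}}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}{BP^{(\!(G)\!)}\langle m\rangle}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
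\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Synthetic slice filtrations through connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carrick's theorem that the slice filtration of a Borel complete equivariant $\E$-ring with complex orientable underlying ring, such as $N_{C_2}^GMU_{\mathbb R}$, is an $\E$-algebra in $MU$-synthetic spectral Mackey functors. We observe that the Adams--Novikov filtration of the connective cover of the ring is already slice connective, and so maps to the slice filtration by the universal property of the latter. The argument makes no use of homotopy fixed points, and it shows that Borel completeness is unnecessary. For connective rings it also gives a map to the slice spectral sequence from the Adams--Novikov spectral sequence of the fixed points.
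\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slice spectral sequences that Hill--Hopkins--Ravenel \cite{HHR} attach to the norms of Real bordism
\[\MUG:=N_{C_2}^GMU_{\mathbb R},\qquad G\text{ a cyclic $2$-group},\]
and to their quotients look much like Adams--Novikov spectral sequences. Carrick \cite{Car} accounted for this by lifting them to Pstr\k{a}gowski's $\infty$-category $\Syn$ of synthetic spectra \cite{Pst}, and further to the $\infty$-category $\Syn^G=\mathrm{Mack}_G(\Syn)$ of Mackey functors with values in it. His proof compares both filtrations with the homotopy fixed point filtration. To apply it to $\MUG$, he uses his earlier theorem that this $G$-spectrum is Borel complete \cite{Cofree}, a statement closely tied to the Segal conjecture.

We construct the lift directly. Write $\Slice(X)$ for the regular slice filtration of a $G$-spectrum $X$, and $\AN(\Sph)$ for the Adams--Novikov filtration of the sphere.

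\begin{theorem}\label{thm:main}
Let $G$ be a finite group, and let $R\in\CAlg(\Sp^G)$ have complex orientable underlying ring. There is a map of $\E$-algebras in $\Fil(\Sp^G)$
\[\infl\AN(\Sph)\to\Slice(R),\]
which is natural in $R$ and involves no choice of orientation. Thus $\Slice(R)$ lifts canonically along the forgetful functor
\[\CAlg(\Syn^G)\to\CAlg(\Fil(\Sp^G)).\]
\end{theorem}

Carrick's main theorem \cite[Theorem 6.19]{Car} is the case of a Borel completion $F(EG_+,R)$. Taking $R=\MUG$ gives \cite[Theorem 1.3 and Corollary 1.5]{Car}, now without appeal to \cite{Cofree}.

\begin{corollary}\label{cor:MUG}
For $G$ a cyclic $2$-group, $\Slice(\MUG)^G$ is an $\E$-algebra under $\AN(\Sph)$, and so lifts to $\CAlg(\Syn)$. In particular, the unit $\pi_*\Sph\to\pi_*^G\MUG$ is the abutment of a multiplicative map
\[\mathrm{ANSS}(\Sph)\to\mathrm{SliceSS}(\MUG).\]
\end{corollary}

Both statements come from one observation. The usual formula for the Adams--Novikov filtration makes sense for a $G$-spectrum $X$:
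\begin{equation}\label{eq:AN}
\AN^n(X):=\Tot\,\tau_{\ge n}\big(X\otimes\infl MU^{\otimes\bullet+1}\big).
\end{equation}

\begin{theorem}\label{thm:conn}
Let $X$ be a connective $G$-spectrum such that the unit map of underlying spectra $X^e\to X^e\otimes MU$ has a retraction. Then $\AN^n(X)$ is slice $\ge n$ for all $n\in\Z$. Consequently there is a unique map
\[\AN(X)\to\Slice(X)\]
over the constant filtration of $X$, and it is a map of $\E$-algebras if $X$ is an $\E$-algebra. On $H$-fixed points it is a map $\AN(X^H)\to\Slice(X)^H$.
\end{theorem}

This applies to any connective $\MUG$-module. For the quotients $\BPG$ it gives a map
\[\mathrm{ANSS}(\BPG^G)\to\mathrm{SliceSS}(\BPG)\]
between two spectral sequences that in general are not isomorphic, by work of Carrick--Hill \cite{CH}.

\subsection{Notation and conventions}\label{sec:conventions}
\begin{enumerate}
\item Throughout, $G$ is finite and $\Sp^G$ is the $\infty$-category of genuine $G$-spectra. An $\E$-algebra is an object of $\CAlg$; no norms are assumed.
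\item We give $\Fil(\mathcal C)=\mathrm{Fun}(\Z^{\mathrm{op}},\mathcal C)$ the Day convolution product. The $n$-th term of a filtered object $F$ is $F^n$, and $\const(X)$ is the constant filtration. Inflation and fixed point functors act termwise. Spectral sequences are indexed by $E_2^{s,t}=\pi_{t-s}\mathrm{gr}^tF$.
\item For a real number $r$, a $G$-spectrum $X$ is \emph{$r$-connective} if $\pi_k(X^H)=0$ for all $k<r$ and all $H\subset G$. The corresponding covers are written $\tau_{\ge n}$.
\item The genuine fixed point functor $(-)^H$ is lax symmetric monoidal and commutes with limits, colimits, and $\tau_{\ge n}$. The left adjoint of $(-)^G$ is the symmetric monoidal functor $\infl$.
\item The geometric fixed point functor $\Phi^H$ is symmetric monoidal, and it preserves colimits and $r$-connective objects. We have $\Phi^eX=X^e$.
\item ``Unique'' means unique up to contractible choice.
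\end{enumerate}

\section{Outline of results and methods}

\subsection{The route through homotopy fixed points}
The filtration $\Slice(R)$ is terminal among filtered $G$-spectra over $\const(R)$ whose $n$-th term is slice $\ge n$ for every $n$. This property cannot be applied to $\infl\AN(\Sph)$, which fails the condition at the trivial subgroup: $\eta$ gives a nonzero class in $\pi_1\AN^2(\Sph)$.

Carrick therefore works with the cospan
\[\infl\AN(\Sph)\to\HFP(R)\leftarrow\Slice(R),\]
where $\HFP$ is the homotopy fixed point filtration. The first map comes from \cite{HHR} and, in structured form, from Carrick--Davies--van Nigtevecht \cite{CDvN}. The second is due to Ullman \cite{Ull}. Hill--Zeng \cite{HZ} had earlier used comparisons of these two kinds to bound Hurewicz images. Carrick proves that the second map is a slice connective cover when $R$ is Borel complete. He then introduces a second $t$-structure that ignores the trivial subgroup, shows that it gives the same cover of $\HFP(R)$, and deduces from the Adams--Novikov vanishing line that $\infl\AN(\Sph)$ is connective for it.

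\subsection{The route through $\AN(R)$}
We may assume that $R$ is connective, and we use instead the composite
\[\infl\AN(\Sph)\to\AN(R)\to\Slice(R).\]
The first map is induced by the unit of $R$. Passing from the sphere to $R$ removes the obstruction at the trivial subgroup, because the Adams--Novikov spectral sequence of $R^e$ lies on the zero line. It creates no obstruction at the other subgroups, because the vanishing line holds for every connective spectrum, and in particular for each $R^H$. The second map is therefore supplied by the universal property.

The description of $\Slice$ by a filtered $t$-structure, and the idea of combining the vanishing line with the Hill--Yarnall criterion, are taken from \cite{Car}. The two facts about Adams--Novikov spectral sequences are classical. What is new here is their application to $\AN(R)$, which removes the need for the homotopy fixed point filtration, both maps to it, the second $t$-structure, and the Borel completeness theorem.

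Sections \ref{sec:filtered} and \ref{sec:AN} contain the definitions and the classical estimates, and the results of the introduction are proved in Section \ref{sec:lifts}. Carrick's comparison of the slice and homotopy fixed point filtrations is not used, but for completeness we prove it in Section \ref{sec:HFP}. We do not address his conjectures on $MU_G$.

\section{Equivariant filtered objects}\label{sec:filtered}
This section records the universal property of the slice filtration and the meaning of a synthetic lift. The material is formal; compare \cite[Propositions 4.1 and 6.16]{Car}.

\subsection{The Whitehead and slice filtrations}
For $Z\in\Sp^G$, let $Z(n)$ be the filtered object that is $Z$ in degrees $\le n$ and zero in higher degrees. The functor $Z\mapsto Z(n)$ is left adjoint to evaluation at $n$.

\begin{lemma}\label{lem:t}
For each $n\in\Z$, let $\mathcal C_n\subset\Sp^G$ be generated under colimits and extensions by a set of objects. Assume that $\mathcal C_{n+1}\subset\mathcal C_n$, $\Sph\in\mathcal C_0$, and $\mathcal C_m\otimes\mathcal C_n\subset\mathcal C_{m+n}$. Then the objects $Z(n)$ with $Z\in\mathcal C_n$ generate an accessible $t$-structure on $\Fil(\Sp^G)$, in which $F$ is connective if and only if $F^n\in\mathcal C_n$ for all $n$. Its connective covers are formed termwise, and its connective objects form a symmetric monoidal subcategory.
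\end{lemma}

\begin{proof}
The $t$-structure exists by \cite[Proposition 1.4.4.11]{HA}. The $n$-th term of a connective object lies in $\mathcal C_n$, since this holds for the generators. The $n$-th term of a $(-1)$-truncated object is right orthogonal to $\mathcal C_n$, by adjunction. Hence evaluation at $n$ carries the truncation sequence of $F$ to the truncation sequence of $F^n$ with respect to $\mathcal C_n$. This identifies the covers and the connective objects. Finally, the unit is $\Sph(0)$, and $Z(m)\otimes Z'(n)\simeq(Z\otimes Z')(m+n)$.
\end{proof}

It follows that the connective cover functor is lax symmetric monoidal. A map out of a connective object factors uniquely through the connective cover of its target, and the same is true for maps of $\E$-algebras.

A $G$-spectrum is \emph{slice $\ge n$} if it lies in the subcategory generated under colimits and extensions by the spectra $\mathrm{Ind}_H^G\Sph^{k\rho_H}$ with $k|H|\ge n$, where $\rho_H$ is the regular representation. We use this notion through the following standard criterion.

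\begin{theorem}[Hill--Yarnall {\cite[Theorem 2.5]{HY}}]\label{thm:HY}
For $n\in\Z$, a $G$-spectrum $X$ is slice $\ge n$ if and only if $\Phi^HX$ is $n/|H|$-connective for every $H\subset G$.
\end{theorem}

In particular, the slice $\ge n$ spectra satisfy the hypotheses of Lemma \ref{lem:t}. So do the $n$-connective $G$-spectra.

\begin{definition}
The \emph{Whitehead filtration} $\Wh(X)$ is the connective cover of $\const(X)$ when $\mathcal C_n$ consists of the $n$-connective $G$-spectra. When $\mathcal C_n$ consists of the slice $\ge n$ spectra, we obtain the \emph{slice $t$-structure}, whose connective objects we call \emph{slice connective}. The \emph{slice filtration} is
\[\Slice(X):=\tsl\const(X).\]
\end{definition}

\subsection{Synthetic spectral Mackey functors}\label{sec:syn}
We use the filtered model of synthetic spectra: the forgetful functor $\Syn\to\Fil(\Sp)$ induces a symmetric monoidal equivalence
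\[\Syn\simeq\Mod_{\Fil(\Sp)}(\AN(\Sph)).\]
This combines cellularity \cite[Section 6.1]{Pst}, monadicity \cite[Proposition A.4]{BHS}, and the identification of the unit \cite[Section 1.4]{CDvN}. Forming Mackey functors amounts to tensoring with $\Sp^G$ in presentable $\infty$-categories \cite{AMGR}. Base change for module categories \cite[Theorems 4.8.4.6 and 4.8.5.16]{HA} then gives symmetric monoidal equivalences
\[\Syn^G\simeq\Sp^G\otimes\Mod_{\Fil(\Sp)}(\AN(\Sph))\simeq\Mod_{\Fil(\Sp^G)}(\infl\AN(\Sph)),\]
compatible with the forgetful functors to $\Sp^G\otimes\Fil(\Sp)\simeq\Fil(\Sp^G)$. A lift of $F\in\CAlg(\Fil(\Sp^G))$ to $\CAlg(\Syn^G)$ is therefore the same as an $\E$-map $\infl\AN(\Sph)\to F$, or equivalently an $\E$-map $\AN(\Sph)\to F^G$.

\section{The Adams--Novikov filtration}\label{sec:AN}
In this section we compute the fixed points of \eqref{eq:AN} and estimate their connectivity. As a filtered $G$-spectrum,
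\[\AN(X)=\Tot\Wh\big(X\otimes\infl MU^{\otimes\bullet+1}\big).\]
This is lax symmetric monoidal in $X$, because $MU^{\otimes\bullet+1}$ is a cosimplicial $\E$-ring. For the trivial group it is the usual d\'ecalage model of the Adams--Novikov filtration \cite{Lev,GIKR,CDvN}.

\begin{lemma}\label{lem:fixed}
For $X\in\Sp^G$ and $H\subset G$, there is a natural equivalence
\[\AN(X^H)\simeq\AN(X)^H.\]
It is an equivalence of $\E$-algebras if $X$ is an $\E$-algebra.
\end{lemma}

\begin{proof}
The projection map $X^H\otimes Y\to(X\otimes\infl Y)^H$ is an equivalence for every spectrum $Y$, since both sides preserve colimits in $Y$ and agree at $Y=\Sph$. Take $Y=MU^{\otimes\bullet+1}$, and use that $(-)^H$ commutes with $\Wh$ and $\Tot$. Each of these identifications is a transformation of lax symmetric monoidal functors.
\end{proof}

The next lemma is classical. Its parts are nilpotent completeness \cite{Bou}, the vanishing line of slope one, and the collapse of the spectral sequence of an $MU$-module.

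\begin{lemma}\label{lem:estimates}
Let $Y$ be a connective spectrum and let $n\in\Z$.
\begin{enumerate}
\item The map $Y\to\Tot(Y\otimes MU^{\otimes\bullet+1})$ is an equivalence.
\item The spectrum $\AN^n(Y)$ is $\max(0,n/2)$-connective.
\item If $Y\to Y\otimes MU$ has a retraction, then $\AN^n(Y)$ is $n$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
The cofiber $C$ of $\Sph\to MU$ is $2$-connective. By the standard description of the Adams tower \cite[Proposition 2.14]{MNN}, the fiber of $Y\to\Tot_s(Y\otimes MU^{\otimes\bullet+1})$ is $Y\otimes(\Sigma^{-1}C)^{\otimes s+1}$. This is $(s+1)$-connective, which proves (1).

Consider the Bousfield--Kan spectral sequence of $\tau_{\ge n}(Y\otimes MU^{\otimes\bullet+1})$. Its $E_1$-page is the normalized complex of homotopy groups:
\[E_1^{s,t}=\pi_{t-s}\,\mathrm{fib}(\Tot_s\to\Tot_{s-1})=
\begin{cases}\pi_t(Y\otimes MU\otimes C^{\otimes s})&t\ge n,\\0&t<n.\end{cases}\]
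A nonzero entry has $t\ge n$ and $t\ge 2s\ge0$, so it satisfies
\[t-s\ge s\ge0\qquad\text{and}\qquad t-s\ge t/2\ge n/2.\]
By the first inequality, the $\Tot$ tower is eventually constant on each homotopy group, so the spectral sequence converges strongly to $\pi_*\AN^n(Y)$. The two inequalities together give (2).

For (3), apply the retraction to $Y$ and the first factor of $MU$. This defines an operator $h$ of degree $-1$ on the augmented complex
\[\pi_tY\to\pi_t(Y\otimes MU)\to\pi_t(Y\otimes MU^{\otimes2})\to\cdots,\]
with $hd^0=\mathrm{id}$ and $hd^i=d^{i-1}h$ for $i\ge1$. Thus $h$ is a contracting homotopy, and $E_2^{s,t}$ vanishes unless $s=0$ and $t\ge n$.
\end{proof}

\section{Maps to the slice filtration}
We now prove the results of the introduction, and then return to homotopy fixed points.

\subsection{$MU$-synthetic lifts}\label{sec:lifts}
Let $X$ be a connective $G$-spectrum. The transformation $\Wh\to\const$ gives a natural map
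\begin{equation}\label{eq:aug}
\AN(X)\to\const\big(\Tot(X\otimes\infl MU^{\otimes\bullet+1})\big)\xleftarrow{\ \simeq\ }\const(X).
\end{equation}
The second arrow is an equivalence by the projection formula and Lemma \ref{lem:estimates}(1), applied to each $X^H$. Both arrows are $\E$-maps when $X$ is an $\E$-algebra.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By Lemmas \ref{lem:fixed} and \ref{lem:estimates}(2), the $G$-spectrum $\AN^n(X)$ is $\max(0,n/2)$-connective, and hence so is each $\Phi^H\AN^n(X)$. For $H\ne e$ we have
\[\max(0,n/2)\ge n/|H|.\]
For $H=e$, the spectrum $\Phi^e\AN^n(X)=\AN^n(X^e)$ is $n$-connective by Lemma \ref{lem:estimates}(3). By Theorem \ref{thm:HY}, $\AN(X)$ is slice connective. So \eqref{eq:aug} factors uniquely through $\tsl\const(X)=\Slice(X)$, and it does so in $\E$-algebras when $X$ is one. The claim about fixed points is Lemma \ref{lem:fixed}.
\end{proof}

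\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X=\tau_{\ge0}R$, a connective $\E$-algebra mapping to $R$. A complex orientation gives a unital map $MU\to R^e$, which lifts to $X^e$ because $MU$ is connective. The composite $X^e\otimes MU\to X^e\otimes X^e\to X^e$ is a retraction of the unit, so Theorem \ref{thm:conn} applies. We obtain $\E$-maps
\[\AN(\Sph)\to\AN(X^G)\simeq\AN(X)^G\to\Slice(X)^G\to\Slice(R)^G.\]
Each is natural in $R$, and the orientation was used only to verify that $\AN(X)$ is slice connective. The adjoint of the composite is the required map, and it determines the lift by Section \ref{sec:syn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MUG}]
The $\E$-algebra $\MUG$ has underlying ring $MU^{\otimes|G|/2}$, which is complex orientable, so Theorem \ref{thm:main} applies. A map of filtered $\E$-rings induces a multiplicative map of spectral sequences. On colimits it is a ring map out of $\Sph$, and hence is the unit.
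\end{proof}

\begin{remark}
If $M$ is a module over a ring $R$ as in Theorem \ref{thm:main}, then $\Slice(M)$ is a $\Slice(R)$-module, and restriction of scalars lifts it to $\Syn^G$.
\end{remark}

\subsection{The homotopy fixed point filtration}\label{sec:HFP}
Nothing above depends on this subsection. Put $\HFP(X)=F(EG_+,\Wh(X))$, formed termwise.

The statement below refers to the $G$-symmetric monoidal structure on filtered $G$-spectra that comes from Hilman's construction for presheaf categories \cite[Section 2.3]{Hil}. Its norms $N_L^K$ obey the double coset formula and satisfy
\[N_L^K(Z(n))\simeq(N_L^KZ)([K:L]n).\]
They are distributive: they preserve zero objects and sifted colimits, and $N_L^K(F\oplus F')$ is the sum of $N_L^KF$, $N_L^KF'$, and objects induced from proper subgroups of $K$. The argument for norms below is essentially the one in \cite{Car}.

\begin{theorem}[Carrick {\cite[Theorem 1.1]{Car}}]
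The slice $t$-structure is accessible and compatible with the $G$-symmetric monoidal structure. For all $X\in\Sp^G$, there is a natural equivalence
\[\tsl\HFP(X)\simeq\Slice(F(EG_+,X)).\]
\end{theorem}

\begin{proof}
The cofiber of $\HFP(X)\to\const(F(EG_+,X))$ has $n$-th term $F(EG_+,\tau_{<n}X)$. If $Z$ is slice $\ge n$, then $Z^e$ is $n$-connective, and so
\[\Map\big(Z,F(EG_+,\tau_{<n}X)\big)\simeq\Map(Z^e,\tau_{<n}X^e)^{hG}\simeq *.\]
The cofiber is therefore $(-1)$-truncated in the slice $t$-structure, and the map is an equivalence on connective covers.

Lemma \ref{lem:t} gives accessibility and compatibility with tensor products, and Theorem \ref{thm:HY} gives compatibility with restriction and conjugation. For norms, the double coset formula reduces us to showing that if $F\in\Fil(\Sp^L)$ is slice connective, then the $j$-th term of $\Phi^KN_L^KF$ is $j/|K|$-connective for all $j$. Since $\Phi^K$ kills objects induced from proper subgroups, distributivity shows that $\Phi^KN_L^K$ preserves colimits, and in particular is exact. We may thus take $F=Z(n)$ with $Z$ slice $\ge n$. The equivalence $\Phi^KN_L^KZ\simeq\Phi^LZ$ of \cite[Proposition 2.57]{HHR} gives
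\[\Phi^KN_L^KF\simeq(\Phi^LZ)([K:L]n),\]
and $\Phi^LZ$ has connectivity at least $n/|L|=[K:L]n/|K|$, as required.
\end{proof}

\begin{remark}
For Borel complete $R$, the lift of Theorem \ref{thm:main} agrees with Carrick's. His map is characterized by its composite to $\HFP(R)$, that is, by its underlying map of filtered $\E$-rings with $G$-action. This is $\AN(\Sph)\to\AN(R^e)$ followed by the inverse of the coaugmentation $\Wh(R^e)\to\AN(R^e)$. For $X=\tau_{\ge0}R$, the map $\AN(X^e)\to\Wh(X^e)$ underlying Theorem \ref{thm:conn} lies over $\const(X^e)$, so it inverts the coaugmentation by the universal property of $\Wh$. Naturality along $X\to R$ identifies the two maps.
\end{remark}

\end{document}
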